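\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fdim}{Fdim}
\DeclareMathOperator{\pd}{p.d.}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Polynomial extensions of $n$-subperfect rings]{Polynomial extensions and finitistic dimension of $n$-subperfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

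\begin{abstract}
Fuchs and Olberding introduced the $n$-subperfect and the regularly subperfect rings as non-noetherian analogues of Cohen--Macaulay rings, and proved that polynomial rings over perfect rings are among them. We settle the question for arbitrary coefficient rings: $R[X_1,\dots,X_m]$ is regularly subperfect if and only if $R$ is, and $R_P/P'R_P$ is a Jaffard domain whenever $P'\subseteq P$ are primes of finite height with $\hgt(P/P')\le m$. In dimension $n$, therefore, $n$ indeterminates decide the question for all polynomial rings. This bound is optimal: whenever $1\le m\le n$, there is a local $n$-subperfect domain for which the first failure occurs with exactly $m$ indeterminates. We also prove that every $n$-subperfect ring has finitistic dimension $n$.
\end{abstract}

\maketitle

\section{Introduction}

A noetherian ring is Cohen--Macaulay exactly when its factor rings modulo regular sequences have artinian rings of quotients. Fuchs and Olberding \cite{FO} call a commutative ring \emph{regularly subperfect} if these rings of quotients are perfect in the sense of Bass. They call it \emph{$n$-subperfect} if, moreover, its maximal regular sequences have length $n$. For $n=0$ one obtains the perfect rings, and for $n=1$ the almost perfect rings of Fuchs--Salce \cite{FS}.

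Any generalization of Cohen--Macaulay rings has to be tested against Macaulay's theorem on polynomial rings. For the generalization of Hamilton--Marley \cite{HM}, Ando \cite{An} recently showed that polynomial extensions can destroy the property, but not over stably coherent rings of finite weak global dimension. For the rings considered here, the main result is \cite[Theorem 6.2]{FO}: if $R$ is semilocal and zero-dimensional, then $R[X_1,\dots,X_m]$ is $m$-subperfect if and only if $R$ is perfect. In positive dimension, \cite[Example 8.4]{FO} shows that ascent can fail, and no criterion is given there.

We give such a criterion, with no hypothesis on the coefficient ring. It is most naturally stated for regularly subperfect rings, since already the polynomial ring over a discrete valuation ring has maximal regular sequences of different lengths. We also determine the finitistic dimension, for which \cite[Theorem 7.5]{FO} gives the lower bound $n$. Our results are the following.
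\smallskip

$\bullet$ $R[X_1,\dots,X_m]$ is regularly subperfect if and only if $R$ is regularly subperfect and $R_P/P'R_P$ is a Jaffard domain for all primes $P'\subseteq P$ of finite height with $\hgt(P/P')\le m$. In that case all finitely generated flat $R$-algebras with Cohen--Macaulay fibres of dimension $\le m$ are regularly subperfect (Theorem \ref{main}).

$\bullet$ For $m\ge1$, the ring $R[X_1,\dots,X_m]$ is $(n+m)$-subperfect if and only if, in addition, $R$ is a Jacobson ring whose maximal ideals have height $n$ (Corollary \ref{equi}). The case $n=0$ is the theorem of Fuchs and Olberding.

$\bullet$ If $\dim R=n$ and the polynomial ring in $n$ indeterminates is regularly subperfect, then so is the polynomial ring in any finite number of indeterminates (Corollary \ref{nvar}).

$\bullet$ Nothing more can be said about the number of indeterminates. For all $1\le m\le n$ there is a local $n$-subperfect domain $R$ such that $R[X_1,\dots,X_r]$ is regularly subperfect precisely for $r<m$ (Theorem \ref{sharp}).

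$\bullet$ Over an $n$-subperfect ring, modules of finite weak dimension have projective dimension $\le n$, and the finitistic dimension is exactly $n$ (Theorem \ref{fdim}). This leads to a homological characterization (Corollary \ref{homchar}).
\smallskip

The criterion rests on the dimension theory of polynomial rings developed in \cite{Ar,BMRH,ABDFK}. That the first few indeterminates may conceal bad behavior of prime ideals is known from the dimension sequences of Arnold--Gilmer \cite{AG} and from the work of Ben Nasr--Jarboui \cite{BJ} on catenarity. The difficulty in Theorem \ref{sharp} is to produce this behavior while keeping all regular sequences subperfect. For noetherian rings, the bound in Theorem \ref{fdim} is due to Raynaud--Gruson \cite{RG} and Jensen \cite{Je}; see \cite{NT} for a recent proof. For almost perfect rings it comes from \cite{FS}.

\section{Definitions and Notations}

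Rings are commutative, and local rings need not be noetherian. We write $Q(R)$ for the total ring of quotients of $R$, and $\kappa(P)$ for the residue field at a prime $P$. We abbreviate $R[X_1,\dots,X_m]$ to $R[m]$ and $PR[m]$ to $P[m]$. The \emph{finitistic dimension} $\Fdim(R)$ is the supremum of the finite projective dimensions of $R$-modules. References to \cite{FO} follow the numbering of its arXiv version.

A ring is \emph{perfect} if its flat modules are projective. We use the following characterizations; see \cite{Ba} and \cite[Lemma 2.1]{FO}.

\begin{lemma}\label{bass}
For a ring $R$ the following are equivalent:

{\rm (a)} $R$ is perfect;

{\rm (b)} $R$ is a finite product of local rings with T-nilpotent maximal ideals;

{\rm (c)} $R$ is semilocal, and it is the union of a continuous well-ordered ascending chain of ideals, starting at $0$, with simple factors;

{\rm (d)} $\Fdim(R)=0$. \qed
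\end{lemma}

By (b), perfectness passes to factor rings and localizations, and it lifts modulo nilpotent ideals.

The ring $R$ is \emph{subperfect} if $Q(R)$ is perfect. It is \emph{regularly subperfect} if $R/I$ is subperfect for every ideal $I$ generated by a regular sequence. Regular sequences generate proper ideals and may be empty. Such an $R/I$ is then regularly subperfect as well. A regularly subperfect ring is \emph{$n$-subperfect} if each regular sequence extends to a maximal one of length $n$.

A prime is \emph{weakly associated} to $R/I$ if it is minimal over $(I:a)$ for some $a\notin I$. These primes include the minimal primes of $I$, and their union is the set of zero-divisors on $R/I$. Consequently:
\begin{equation}\label{sub}
\parbox{0.85\textwidth}{$R/I$ is subperfect if and only if $I$ has finitely many minimal primes and $R_P/IR_P$ is perfect for every $P$ weakly associated to $R/I$.}
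\end{equation}
Indeed, under either condition the weakly associated primes are the finitely many minimal primes of $I$, and $Q(R/I)$ is the product of the corresponding localizations.

By $\depth R_P$ we mean the supremum of the lengths of regular sequences in $R_P$. A prime containing a regular sequence of length $t$ has height $\ge t$, so $\depth R_P\le\hgt P$. Rees's lemma \cite[Lemma 1.2.4]{BH} holds in every ring $A$: if an ideal $J$ contains a regular sequence $x_1,\dots,x_t$, then
\begin{equation}\label{rees}
\begin{gathered}
\Ext^i_A(A/J,A)=0\quad (i<t),\\
\Ext^t_A(A/J,A)\cong\Hom_A(A/J,A/(x_1,\dots,x_t)).
\end{gathered}
\end{equation}

A domain $D$ of finite dimension $d$ is a \emph{Jaffard domain} if $\dim D[m]=d+m$ for all $m$; equivalently, its valuative dimension is $d$ \cite{ABDFK}.

\begin{lemma}\label{dimth}
{\rm (i) \cite[Theorem 1]{BMRH}} If $Q$ is a prime of $R[m]$ and $P=Q\cap R$, then
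$$\hgt Q=\hgt P[m]+\hgt(Q/P[m])=\hgt P[m]+m-\trdeg_{\kappa(P)}\kappa(Q).$$

{\rm (ii) \cite[Theorem 6]{Ar}} A domain $D$ of finite dimension $d$ is a Jaffard domain if and only if $\dim D[d]=2d$. \qed
\end{lemma}

Note also that $\hgt P[m]$ is a non-decreasing function of $m$, and that it is constant if $R_P$ is noetherian.

\section{Basic Properties}

We begin with a criterion that can be checked one prime at a time. It is close in spirit to \cite[Sections 3 and 4]{FO}, but it does not require finite Krull dimension.

\begin{lemma}\label{depth}
Let $I$ be an ideal of $R$ generated by a regular sequence of length $t$. If $P$ is weakly associated to $R/I$, then $\depth R_P=t$.
\end{lemma}

\begin{proof}
Let $P$ be minimal over $(I:a)$. Clearly $\depth R_P\ge t$. Given a regular sequence in $R_P$, let $J$ be the ideal that it generates together with $IR_P$. As $J$ is finitely generated, $J^ka\subseteq IR_P$ for some $k$, whereas $a\notin IR_P$. Hence $\Hom(R_P/J,R_P/IR_P)\ne0$. By \eqref{rees}, the given sequence has length $\le t$.
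\end{proof}

\begin{proposition}\label{crit}
A ring $R$ is regularly subperfect if and only if the following hold:

{\rm (a)} every ideal generated by a regular sequence has finitely many minimal primes;

{\rm (b)} $\depth R_P=\hgt P$ for every prime $P$, and if this number $h$ is finite, then $R_P$ is perfect modulo some regular sequence of length $h$.

\noindent Condition {\rm (b)} alone implies that the minimal primes of a regular sequence of length $t$ have height $t$. In a regularly subperfect ring, every prime of finite height $h$ is minimal over a regular sequence of length $h$.
\end{proposition}

\begin{proof}
Let $R$ be regularly subperfect; then (a) holds by \eqref{sub}. Consider a chain of primes $P_0\subsetneq\dots\subsetneq P_h=P$. Suppose that a regular sequence $x_1,\dots,x_{i-1}$ in $P_{i-1}$ has been chosen. Then $P_i$ lies in none of its minimal primes, so prime avoidance yields $x_i\in P_i$ that is regular modulo $(x_1,\dots,x_{i-1})$. Thus $\depth R_P=\hgt P$. If $h=\hgt P$, then $P$ is minimal over $(x_1,\dots,x_h)$, and $R_P/(x_1,\dots,x_h)R_P$ is perfect by \eqref{sub}.

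Now assume (b). Let $I$ be generated by a regular sequence of length $t$, and let $P$ be weakly associated to $R/I$. Lemma \ref{depth} gives $\hgt P=t$, so $P$ is minimal over $I$. By (b), $R_P/J$ is perfect for a finitely generated proper ideal $J$. Some power $J^k$ lies in $IR_P$, and $R_P/J^k$ is perfect. Hence $R_P/IR_P$ is perfect. If (a) holds too, then $R/I$ is subperfect by \eqref{sub}.
\end{proof}

In a regularly subperfect ring, a regular sequence is maximal exactly when the factor ring is zero-dimensional. It follows from Proposition \ref{crit} that an $n$-subperfect ring has dimension $n$, and that a regularly subperfect ring whose maximal ideals all have height $n$ is $n$-subperfect.

Catenarity is stated in \cite[Corollary 3.5]{FO}. We include a proof of the form we need, using the connectedness argument of Hartshorne \cite{Ha}.

\begin{lemma}\label{cat}
If $P'\subseteq P$ are primes of finite height in a regularly subperfect ring $R$, then $\hgt(P/P')=\hgt P-\hgt P'$.
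\end{lemma}

\begin{proof}
It suffices to treat adjacent primes. Let $P'$ be minimal over a regular sequence $x_1,\dots,x_h$, where $h=\hgt P'$, and suppose that $\hgt P\ge h+2$. By Proposition \ref{crit} and prime avoidance, the sequence can be prolonged by two elements $y,z\in P$. Thus $y,z$ is a regular sequence in the local ring $A=R_P/(x_1,\dots,x_h)R_P$.

The ring $A$ has finitely many minimal primes. One of them, $\fp=P'A$, satisfies $\dim A/\fp=1$. There are others, since $\dim A\ge2$; let $\fq$ be their intersection. Then $\fp\fq$ is nil, and the radical of $\fp+\fq$ is the maximal ideal. Choose finitely generated ideals $I\subseteq\fp$ and $J\subseteq\fq$ with $y,z\in\sqrt{I+J}$. Replacing them by powers, we may assume that $IJ=0$.

Now $I+J$ contains a regular sequence of length two, formed by powers of $y$ and $z$. In particular $I\cap J=0$, because $I+J$ annihilates this intersection. By \eqref{rees}, the projection $I\oplus J\to I\subseteq A$ is multiplication by some $e\in A$. We have $eJ=0=(1-e)I$, and one of $e$, $1-e$ is a unit. So $I=0$ or $J=0$. Then $I+J$ lies in a minimal prime, although it contains a regular element. This is a contradiction.
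\end{proof}

The next lemma replaces the assumption that the spectrum is noetherian.

\begin{lemma}\label{finite}
Let $S$ be a finitely generated algebra over a regularly subperfect ring $R$, and let $t\ge0$. Only finitely many minimal primes of $S$ contract to primes of height $\le t$ in $R$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the minimal primes of $R$. Generic flatness holds for finitely generated algebras over arbitrary domains \cite[Tag 051Q]{St}. So there are $a_i\notin P_i$ such that $(S/P_iS)_{a_i}$ is flat over $(R/P_i)_{a_i}$. The ideal $\bigcap_i(P_i+a_iR)$ lies in no $P_j$, and therefore contains a regular element $a$.

Let $Q$ be a minimal prime of $S$ with $\hgt(Q\cap R)\le t$. It contains some $P_iS$. If $a\notin Q$, then going-down gives $Q\cap R=P_i$. Thus $Q$ comes from one of the finitely many minimal primes of the noetherian ring $S\otimes_R\kappa(P_i)$. If $a\in Q$, then $t\ge1$, and $Q/aS$ is a minimal prime of $S/aS$ whose contraction to the regularly subperfect ring $R/aR$ has height $\le t-1$. Induction on $t$ completes the proof.
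\end{proof}

\section{Polynomial Rings}

We first lift regular sequences from the closed fibre of a flat extension.

\begin{lemma}\label{lift}
Let $A\to C$ be a flat local homomorphism, where $(A,\fm)$ is perfect and $F=C/\fm C$ is a noetherian Cohen--Macaulay ring of dimension $r$. Then $C$ is perfect modulo a regular sequence of length $r$.
\end{lemma}

\begin{proof}
Tensoring the chain of Lemma \ref{bass}(c) with $C$, we obtain a continuous chain of ideals $C_\alpha$, with union $C$ and with factors isomorphic to $F$. Let $g_1,\dots,g_r\in C$ lift a system of parameters of $F$.

As $g_1$ acts injectively on all the factors, it acts injectively on $C$ and on each $C/C_\alpha$. Hence $C_\alpha\cap g_1C=g_1C_\alpha$, and the images of the $C_\alpha$ form a continuous chain in $C/g_1C$ with factors $F/g_1F$. Repeating the argument shows that $g_1,\dots,g_r$ is regular, and that $C/(g_1,\dots,g_r)$ has such a chain with factors $F/(g_1,\dots,g_r)F$. These factors have finite length, so Lemma \ref{bass}(c) applies.
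\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For any ring $R$ and any $m\ge0$, the following are equivalent:
\begin{itemize}
\item[(1)] $R[m]$ is regularly subperfect.
\item[(2)] $R$ is regularly subperfect, and $\hgt P[m]=\hgt P$ for every prime $P$.
\item[(3)] $R$ is regularly subperfect, and $R_P/P'R_P$ is a Jaffard domain for all primes $P'\subseteq P$ of finite height with $\hgt(P/P')\le m$.
\item[(4)] Every finitely generated flat $R$-algebra whose fibres are Cohen--Macaulay of dimension $\le m$ is regularly subperfect.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) As a factor of $R[m]$ modulo a regular sequence, $R$ is regularly subperfect. If $\hgt P$ is infinite, so is $\hgt P[m]$. If $\hgt P=h$ is finite, then $P$ is minimal over a regular sequence of length $h$. This sequence remains regular in $R[m]$, and $P[m]$ is minimal over it. So $\hgt P[m]=h$ by Proposition \ref{crit}.

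(2) $\Rightarrow$ (3) Let $D=R_P/P'R_P$ have maximal ideal $\fm$ and dimension $d\le m$. By (2) and Lemma \ref{cat},
$$\hgt\fm[d]\le\hgt(P[m]/P'[m])\le\hgt P[m]-\hgt P'[m]=\hgt P-\hgt P'=d.$$
Lemma \ref{dimth}(i) gives $\dim D[d]=2d$, so $D$ is a Jaffard domain by Lemma \ref{dimth}(ii).

(3) $\Rightarrow$ (2) We may assume that $\hgt P$ is finite, and we use induction on it. It is enough to show that $\hgt Q<\hgt P$ for each prime $Q\subsetneq P[m]$. Put $P'=Q\cap R$, a prime properly contained in $P$, and let $d=\hgt(P/P')$ and $e=\hgt(Q/P'[m])$.

We claim that $e<d$. If $d>m$, this follows from $e\le m$. If $d\le m$, then $(R_P/P'R_P)[m]$ has dimension $d+m$ by (3). This forces $\hgt(P[m]/P'[m])\le d$, and again $e<d$. Lemma \ref{dimth}(i) and the induction hypothesis now give
$$\hgt Q=\hgt P'+e<\hgt P'+d\le\hgt P.$$

(2) $\Rightarrow$ (4) Let $S$ be such an algebra. We first verify condition (b) of Proposition \ref{crit} at a prime $Q$ of $S$. Put $P=Q\cap R$. Regular sequences in $R_P$ remain regular in $S_Q$, so there is nothing to prove if $\hgt P$ is infinite. Let $h=\hgt P$ be finite, and put $r=\dim S_Q/PS_Q$. Choose a regular sequence $x_1,\dots,x_h$ in $R_P$ with perfect factor ring, and apply Lemma \ref{lift} to
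$$R_P/(x_1,\dots,x_h)R_P\longrightarrow S_Q/(x_1,\dots,x_h)S_Q.$$
We find that $S_Q$ is perfect modulo a regular sequence of length $h+r$.

For (b) we still need $\hgt Q\le h+r$. The fibre of $S$ over $P$ has dimension $d=r+\trdeg_{\kappa(P)}\kappa(Q)\le m$ at the point $Q$. By \cite[Tag 00QE]{St}, there is $g\in S\setminus Q$ such that $S_g$ is quasi-finite over a polynomial ring $R[d]$. Let $\fq$ be the contraction of $Q$ to $R[d]$. Then $\kappa(Q)$ is finite over $\kappa(\fq)$, and comparable distinct primes of $S_g$ have distinct contractions. Since $\hgt P[d]=h$ by (2), Lemma \ref{dimth}(i) yields
$$\hgt Q\le\hgt\fq=h+d-\trdeg_{\kappa(P)}\kappa(Q)=h+r.$$

To verify (a), let $I\subseteq S$ be generated by a regular sequence of length $t$. By (b), the minimal primes of $I$ have height $t$. By going-down, their contractions to $R$ have height $\le t$. Lemma \ref{finite}, applied to $S/I$, shows that they are finite in number.

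(4) $\Rightarrow$ (1) Take the algebra $R[m]$.
\end{proof}

\begin{corollary}\label{equi}
Let $m\ge1$ and $n\ge0$. The ring $R[m]$ is $(n+m)$-subperfect if and only if $R$ satisfies the conditions of Theorem \ref{main} and is a Jacobson ring whose maximal ideals all have height $n$.
\end{corollary}

\begin{proof}
Suppose that $R$ has the stated properties. A maximal ideal $Q$ of $R[m]$ contracts to a maximal ideal $P$ of $R$, and $\hgt Q=\hgt P[m]+m=n+m$. As $R[m]$ is regularly subperfect, it is $(n+m)$-subperfect.

Conversely, let $R[m]$ be $(n+m)$-subperfect. Then the conditions of the theorem hold, and $\dim R\le n$. Let $P$ be a Goldman prime of $R$, that is, $(R/P)_a$ is a field for some $a\notin P$. Choose a regular sequence $x_1,\dots,x_h$, with $h=\hgt P$, over which $P$ is minimal. After multiplying $a$ by an element outside $P$, we may assume that $a$ lies in all the other minimal primes of this sequence. Then
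$$x_1,\dots,x_h,\ aX_1-1,\ X_2,\dots,X_m$$
is a regular sequence in $R[m]$, and its factor ring $(R/(x_1,\dots,x_h))_a$ is zero-dimensional. So the sequence is maximal, and $h=n$. Thus all Goldman primes, and in particular all maximal ideals, have height $n$. Since $\dim R\le n$, Goldman primes are maximal, which means that $R$ is a Jacobson ring.
\end{proof}

\begin{corollary}\label{nvar}
For a regularly subperfect ring $R$ of finite dimension $n$, the following are equivalent:
\begin{itemize}
\item[(1)] $R[n]$ is regularly subperfect.
\item[(2)] $R[m]$ is regularly subperfect for every $m$.
\item[(3)] $R_P/P'R_P$ is a Jaffard domain for all primes $P'\subseteq P$.
\item[(4)] Every finitely generated flat $R$-algebra with Cohen--Macaulay fibres is regularly subperfect.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (3) of Theorem \ref{main} is the same for all $m\ge n$. Moreover, the fibres of a finitely generated algebra have bounded dimension.
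\end{proof}

For a perfect ring these conditions always hold. For a $1$-subperfect domain they say that the valuative dimension is $1$, or equivalently that the integral closure is a Pr\"ufer domain (see \cite[\S30]{Gi}). This accounts for \cite[Example 8.4]{FO}.

\section{The Finitistic Dimension}

The proof of the next theorem filters a module by a chain of localizations, a device familiar from the study of Matlis domains \cite{FSb}. We use Auslander's lemma \cite[Chapter VI]{FSb}: the union of a continuous well-ordered ascending chain of modules starting at $0$ has projective dimension $\le n$ if all the factors do. We also use the change of rings formula \cite[Theorem 4.3.3]{We}: if $s$ is a regular non-unit of $R$, then
\begin{equation}\label{change}
\pd_RM=\pd_{R/sR}M+1
\end{equation}
for every non-zero $R/sR$-module $M$ with $\pd_{R/sR}M<\infty$.

\begin{theorem}\label{fdim}
If $R$ is regularly subperfect, then every $R$-module of finite weak dimension has projective dimension at most $\dim R$, and
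$$\Fdim(R)=\dim R.$$
In particular, an $n$-subperfect ring has finitistic dimension $n$.
\end{theorem}

\begin{proof}
A chain of primes of length $h$ gives rise to a regular sequence of length $h$, as in Proposition \ref{crit}. The factor ring modulo this sequence has projective dimension $h$. Hence $\Fdim(R)\ge\dim R$.

It remains to show that if $\dim R\le n<\infty$ and $M$ has finite weak dimension, then $\pd_RM\le n$. We use induction on $n$. For $n=0$ the ring is perfect, so $M$ has finite projective dimension, and Lemma \ref{bass}(d) applies. Let $n\ge1$, put $Q=Q(R)$, and choose an exact sequence $0\to K\to F\to M\to0$ with $F$ free. Then $K$ has finite weak dimension and embeds in $Q\otimes K$.

We claim that $\pd_R\big((Q\otimes K)/K\big)\le n$. Well-order the regular non-units $s_\alpha$ of $R$. Let $K_\alpha$ be the localization of $K$ at the multiplicative set generated by the $s_\beta$ with $\beta<\alpha$. These modules form a continuous chain from $K$ to $Q\otimes K$. Writing $s=s_\alpha$, refine the step $K_\alpha\subseteq K_{\alpha+1}$ by the modules $s^{-i}K_\alpha$ for $i\ge0$. The resulting factors are isomorphic to $K_\alpha/sK_\alpha$.

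The module $K_\alpha$ has a finite flat resolution over $R$. This resolution stays exact modulo $s$, because $s$ is regular on both $R$ and $K_\alpha$. So $K_\alpha/sK_\alpha$ has finite weak dimension over $R/sR$, which is regularly subperfect of dimension $\le n-1$. By induction and \eqref{change}, $\pd_R(K_\alpha/sK_\alpha)\le n$. Auslander's lemma proves the claim.

It follows that, for every $R$-module $Y$, the map
$$\rho:\Ext^n_R(Q\otimes K,Y)\longrightarrow\Ext^n_R(K,Y)$$
is surjective. On the other hand, $Q\otimes M$ has finite weak dimension over the perfect ring $Q$, so it is projective over $Q$. Hence $Q\otimes K\to Q\otimes F$ splits, and the inclusion $K\to Q\otimes K$ factors as $K\to F\to Q\otimes F\to Q\otimes K$. Therefore $\rho$ factors through $\Ext^n_R(F,Y)=0$. We conclude that $\pd_RK\le n-1$, and so $\pd_RM\le n$.
\end{proof}

\begin{remark}
After Theorem 7.5 of the arXiv version of \cite{FO}, it is asserted that $\Fdim(R)\ge2$ for the $1$-subperfect idealization $R=S\oplus D$ of a non-zero torsion-free divisible module $D$ over an almost perfect domain $S$. The argument takes the ideal $D$ to be flat. It is flat over $S$, but not over $R$, because $D\otimes_RD\ne0$ while $D^2=0$. By Theorem \ref{fdim}, $\Fdim(R)=1$.
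\end{remark}

\begin{corollary}\label{homchar}
A ring $R$ with noetherian spectrum is regularly subperfect if and only if $\Fdim(R_P)=\depth R_P$ for every prime $P$.
\end{corollary}

\begin{proof}
If $R$ is regularly subperfect, then so is $R_P$ by Proposition \ref{crit}, and both numbers equal $\hgt P$. Conversely, let $I$ be generated by a regular sequence of length $t$, and let $P$ be weakly associated to $R/I$. By Lemma \ref{depth} and the hypothesis, $\Fdim(R_P)=t$. Repeated use of \eqref{change} gives $\Fdim(R_P/IR_P)=0$, so $R_P/IR_P$ is perfect. Now apply \eqref{sub}.
\end{proof}

\section{Examples}

By Corollary \ref{nvar}, if some polynomial ring over an $n$-subperfect ring fails to be regularly subperfect, then the first failure occurs with at most $n$ indeterminates. We show that all possibilities occur.

\begin{theorem}\label{sharp}
For all integers $1\le m\le n$ there is a local $n$-subperfect domain $R$ such that $R[r]$ is regularly subperfect if and only if $r<m$.
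\end{theorem}

We first build a flat extension $T$ of an $n$-dimensional regular local ring $B$. It will have one valuation overring with too large a residue field, while its residue fields at non-zero primes are algebraic over those of $B$. A pullback of the type studied in \cite{Ca} will then supply the required T-nilpotence.

\begin{construction}\label{con}
Let $x_1,\dots,x_n$, $t_0$ and $s_{jl}$ $(j\ge0,\ 1\le l\le m)$ be indeterminates over $\mathbb Q$, and write $x$ for $x_1,\dots,x_n$. Put
$$k_j=\mathbb Q(s_{il}:i<j),\qquad k=\bigcup_jk_j,\qquad L=k(x,t_0).$$
Let $\fa$ denote the ideal generated by $x_1,\dots,x_m$ in whichever ring is under discussion. Let $v$ be the order valuation of the regular local ring $k[x,t_0]_{(\fa,t_0)}$, and let $V\subseteq L$ be its valuation ring. The residue field of $V$ is purely transcendental over $k(x_{m+1},\dots,x_n)$, with basis the residues of
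$$z_1=t_0/x_1,\quad z_2=x_2/x_1,\quad\dots,\quad z_m=x_m/x_1.$$

Enumerate the non-zero elements of the countable field $L$ as $a_0,a_1,\dots$. We define recursively elements $t_j\in k_j(x,t_0)$ with $v(t_j)\ge1$, and rings $A_j=k_j[x,t_0,\dots,t_j]\subseteq V$. Given $A_j$, let $p_j$ be the product of $x_1$ and of those $a_i$ with $i\le j$ that lie in $A_j$. Choose an integer $e_j>v(p_j)$, and put
\begin{equation}\label{rec}
c_j=t_j^{e_j}+\sum_{l=1}^m s_{jl}x_l^{e_j},\qquad t_{j+1}=c_j/p_j.
\end{equation}
Then $v(t_{j+1})\ge e_j-v(p_j)\ge1$, as required. Each non-zero element of $A=\bigcup_jA_j$ divides $p_j$ in $A_j$ for all large $j$.

The ring $A_j$ is an affine $k_j$-domain of dimension $n+1$. We write $A'_j=k_{j+1}A_j$ for the localization of the polynomial ring $A_j[s_{j1},\dots,s_{jm}]$ at the non-zero elements of $k_j[s_{j1},\dots,s_{jm}]$.
\end{construction}

\begin{lemma}\label{stages}
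For every $j\ge0$ the following hold.

{\rm (i)} $A_j$ is Cohen--Macaulay, and
$$A_j/\fa A_j\cong k_j[x_{m+1},\dots,x_n,Z_0,\dots,Z_j]/(Z_0^{e_0},\dots,Z_{j-1}^{e_{j-1}}),$$
where $t_i$ corresponds to the indeterminate $Z_i$.

{\rm (ii)} For $l\le m$, the ring $A_{j+1}[1/x_l]$ is a localization of a polynomial ring over $A_j[1/x_l]$.
\end{lemma}

\begin{proof}
Statement (i) is clear for $j=0$. Assume it for $j$. Then $(\fa,t_j)A_j$ has height $m+1\ge2$. The associated primes of $p_jA'_j$ are extended from height one primes of $A_j$. None of them contains $c_j$, since otherwise the corresponding prime of $A_j$ would contain all the coefficients $t_j^{e_j},x_1^{e_j},\dots,x_m^{e_j}$. So $p_j,c_j$ is a regular sequence in $A'_j$, and consequently
$$A_{j+1}=A'_j[c_j/p_j]\cong A'_j[Z]/(p_jZ-c_j).$$
This ring is Cohen--Macaulay, and its defining equation reduces to $t_j^{e_j}=0$ modulo $\fa$. This proves (i) for $j+1$. Once $x_l$ is inverted, the equation can be solved for $s_{jl}$, which proves (ii).
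\end{proof}

By (i), the ideal $\fn=(x,t_0,t_1,\dots)A$ is maximal in $A$. Put
$$B=k[x]_{(x)},\qquad T=A_\fn,\qquad J=(\fa,t_0,t_1,\dots)T.$$
Again by (i), $J=\sqrt{\fa T}$ and $T/J=B/\fa B$. The center of $V$ on $A$ is $(\fa,t_0,t_1,\dots)A\subseteq\fn$. Hence $T\subseteq V$, and the center of $V$ on $T$ is $J$.

\begin{lemma}\label{T}
{\rm (i)} $T$ is faithfully flat over $B$, and $T/x_1T$ is integral over $B/x_1B$.

{\rm (ii)} If $P$ is a prime of $T$ not containing $\fa$, then $T_P$ is a noetherian regular local ring. If also $P\ne0$, then $\hgt P=\hgt(P\cap B)$, and $\kappa(P)$ is algebraic over $\kappa(P\cap B)$.

{\rm (iii)} Every finitely generated ideal of $T$ has finitely many minimal primes.

{\rm (iv)} If $0\le r<m$, then $\hgt P[r]\le\hgt(P\cap B)$ for every prime $P$ of $T$.
\end{lemma}

\begin{proof}
(i) The local map $k_j[x]_{(x)}\to(A_j)_{\fn\cap A_j}$ has a regular source of dimension $n$, a Cohen--Macaulay target of dimension $n+1$, and a one-dimensional closed fibre. So it is flat \cite[Theorem 23.1]{Ma}. Passing to the limit, we see that the local map $B\to T$ is flat.

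Since $x_1$ divides $p_j$, \eqref{rec} shows that each $t_j$ is integral over $k[x]$ modulo $x_1A$. Thus $(A/x_1A)\otimes_{k[x]}B$ is integral over $B/x_1B$. Its maximal ideals contain $x_1,\dots,x_n$, and hence all the $t_j$. So this ring is local and equals $T/x_1T$.

(ii) Choose $l\le m$ with $x_l\notin P$, and put $P_j=P\cap A_j$. By Lemma \ref{stages}(ii), the rings $(A_j)_{P_j}$ are regular. Moreover, each map $(A_j)_{P_j}\to(A_{j+1})_{P_{j+1}}$ is flat, and its closed fibre is a local ring of a polynomial ring over a field. The heights of the $P_j$ are non-decreasing and at most $n+1$, so they have a constant value $h$ for large $j$. From then on the closed fibres are fields.

A direct limit of noetherian local rings along flat local maps whose closed fibres are fields is noetherian, and is flat over each term \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. Hence $T_P$ is noetherian and flat over $(A_j)_{P_j}$, and its maximal ideal is $P_jT_P$ for large $j$. It is therefore regular of dimension $h$.

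Suppose that $P\ne0$. For large $j$ we have $p_j\in P$, and so $c_j\in P$. But $c_j\notin P_jA'_j$, because $x_l\notin P_j$. Thus $P\cap A'_j$ has height at least $h+1$, and $A'_j/(P\cap A'_j)$ has transcendence degree at most $n-h$ over $k_{j+1}$. As this holds for all large $j$, we get $\trdeg_k\kappa(P)\le n-h$. For $\fp=P\cap B$, going-down gives $\hgt\fp\le h$. Hence
$$n-h\le n-\hgt\fp=\trdeg_k\kappa(\fp)\le\trdeg_k\kappa(P)\le n-h.$$
Equality holds throughout, which proves (ii).

(iii) Write the ideal as $IT$, where $I$ is an ideal of some $A_i$. Since $T/J$ is noetherian, only finitely many minimal primes of $IT$ contain $\fa$. For $j\ge i$, let $\mu_j$ be the finite set of minimal primes of $IA_j$ not containing $\fa$. By Lemma \ref{stages}(ii), the map $A_j\to A_{j+1}$ is flat at primes not containing $\fa$, and its fibres over such primes have at most one minimal prime. So contraction is an injective map $\mu_{j+1}\to\mu_j$.

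If $P\not\supseteq\fa$ is a minimal prime of $IT$, then $P\cap A_j\in\mu_j$, because $T_P$ is flat over $A_j$. Finitely many distinct primes of $T$ have distinct contractions to $A_j$ for large $j$. Hence there are at most $|\mu_i|$ such primes $P$.

(iv) Put $\fp=P\cap B$. If $P$ does not contain $\fa$, the assertion follows from (ii). Let $P\supseteq J$, and consider a chain of primes
$$0=Q_0\subsetneq Q_1\subsetneq\dots\subsetneq Q_u=P[r]$$
in $T[r]$. Put $\fq_i=Q_i\cap B[r]$, and let $b\ge1$ be the least index with $\fa\subseteq Q_b$. Since $T/J=B/\fa B$, the chain $\fq_b\subseteq\dots\subseteq\fq_u=\fp[r]$ is strictly increasing. Therefore
$$u-b+\hgt\fq_b\le\hgt\fp[r]=\hgt\fp,$$
and it suffices to prove that $b\le\hgt\fq_b$.

Let $P'=Q_{b-1}\cap T$. If $P'=0$, then $b-1\le r<m$, whereas $\hgt\fq_b\ge m$ because $\fa\subseteq\fq_b$. Suppose that $P'\ne0$, and put $\fp'=P'\cap B$. By (ii) we have $\hgt P'[r]=\hgt\fp'[r]$, and $\kappa(P')$ is algebraic over $\kappa(\fp')$. The latter implies that
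$$\trdeg_{\kappa(P')}\kappa(Q_{b-1})=\trdeg_{\kappa(\fp')}\kappa(\fq_{b-1}).$$
Lemma \ref{dimth}(i) now gives $b-1\le\hgt Q_{b-1}=\hgt\fq_{b-1}$. Finally $\hgt\fq_{b-1}<\hgt\fq_b$, since $\fq_b$ contains $\fa$ and $\fq_{b-1}$ does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let
$$R=B+x_1T.$$
By Lemma \ref{T}(i), $T$ is integral over $R$, so $R$ is a local domain. Its field of quotients is $L$. Faithful flatness of $B\to T$ shows that $x_1T\cap B=x_1B$ and that $T/B$ is a flat $B$-module. As $R/B\cong x_1T/x_1B\cong T/B$, the ring $R$ is flat over $B$.

We first show that
\begin{equation}\label{heights}
\hgt P[r]=\hgt P=\hgt(P\cap B)\qquad\text{for all primes $P$ of $R$ and all } r<m.
\end{equation}
By going-up, a chain of primes ending at $P[r]$ lifts to $T[r]$. By incomparability, the lifted chain ends at $P'[r]$ for a prime $P'$ of $T$ lying over $P$. So Lemma \ref{T}(iv) gives $\hgt P[r]\le\hgt(P\cap B)$. Going-down gives $\hgt(P\cap B)\le\hgt P\le\hgt P[r]$, and \eqref{heights} follows. In particular $\dim R=n$.

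Next we check the conditions of Proposition \ref{crit}. Each minimal prime of an ideal $I$ of $R$ is contracted from a minimal prime of $IT$, so (a) follows from Lemma \ref{T}(iii). For (b), let $P$ be a prime of $R$, and put $\fp=P\cap B$. If $x_1\notin P$, then $R_P$ is a localization of $R[1/x_1]=T[1/x_1]$, and it is a regular local ring by Lemma \ref{T}(ii). Suppose that $x_1\in P$. From $(x_1T)^2\subseteq x_1R$ we obtain $P=\fp+x_1T$ and $P^2\subseteq\fp R$. A regular system of parameters of $B_\fp$ is a regular sequence in $R_P$, and its length is $\hgt P$ by \eqref{heights}. The factor ring $R_P/\fp R_P$ is perfect, because its maximal ideal has square zero.

Thus $R$ is regularly subperfect. Being local of dimension $n$, it is $n$-subperfect. By \eqref{heights} and Theorem \ref{main}, $R[r]$ is regularly subperfect for $r<m$.

Finally, let $P=J\cap R$ be the center of $V$ on $R$. Then $R/P=B/\fa B$, and $\hgt P=m$ by \eqref{heights}. Map $R[m]$ to $V$ by $X_l\mapsto z_l$. The kernel $Q$ has height $m$, since it is contracted from a maximal ideal of $L[m]$. The residues of the $z_l$ are algebraically independent over $R/P$, so the maximal ideal of $V$ contracts to $P[m]$. Hence $Q\subseteq P[m]$, and the inclusion is proper because $Q\cap R=0$. For $r\ge m$ we obtain
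$$\hgt P[r]\ge\hgt P[m]>m=\hgt P.$$
By Theorem \ref{main}, $R[r]$ is not regularly subperfect.
\end{proof}

\end{document}
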